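\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Affineness of the maximal \'etale locus via connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zelich's theorem that the \'etale locus of a finite type morphism from a normal scheme $X$ to an excellent regular scheme is affine over $X$. The proof works with global sections alone: base change to a big Cohen--Macaulay algebra would create an idempotent that Krull's intersection theorem forbids. It also shows that excellence can be dropped and that normality can be weakened to $(S_2)$.
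\end{abstract}
\maketitle

\section{Introduction}

Purity of the ramification locus says that a generically \'etale map from a normal scheme to a regular one ramifies along divisors; see \cite[0EA4]{sp}. Grothendieck and Dieudonn\'e proposed the following sharper statement \cite[21.12.14]{EGA}.

\begin{theorem}[Affineness of the maximal \'etale locus]\label{thm:main}
Let $f\colon X\to Y$ be a finite type morphism of locally Noetherian schemes, with $X$ normal and $Y$ excellent and regular. If $V\subset X$ is the largest open subscheme on which $f$ is \'etale, then $V\to X$ is affine.
\end{theorem}

The equicharacteristic case is in \cite[0ECD]{sp} and \cite{dJ}. The general case is due to Zelich \cite[Theorem 1.5]{Z}; see also \cite{Zthesis}. These proofs show that the higher cohomology of $\cO_V$ vanishes, using induction on $\dim Y$, the purity theorem and Hartshorne--Lichtenbaum vanishing. In mixed characteristic, Zelich also uses Bhatt's theorem that absolute integral closures are Cohen--Macaulay \cite{Bhatt}, Tor-independence of perfect rings, and two spectral sequences.

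We will deduce Theorem~\ref{thm:main}, by a single base change, from a statement about global sections.

\begin{theorem}\label{thm:local}
Let $(A,\fm,k)$ be a complete regular local ring with $k$ separably closed. Let $V$ be a connected quasi-compact \'etale $A$-scheme, and put $M=H^0(\cO_V)$. If $\fm M\neq M$, then $M=A$.
\end{theorem}

The idea is as follows. Suppose that $V$ has generic degree greater than one. Then it becomes disconnected over a finite extension of $A$, hence over a big Cohen--Macaulay algebra $R$ of that extension. As $R$ is flat over $A$, the resulting idempotent lies in $M\otimes_AR$. For suitable $R$, Krull's intersection theorem rules this out when $\fm M\neq M$.

The argument is the same in all characteristics and uses none of the tools listed after Theorem~\ref{thm:main}, not even purity. Its one deep input is the bare existence of big Cohen--Macaulay algebras (Theorem~\ref{thm:bcm}). In mixed characteristic this is a theorem of Andr\'e, proved by perfectoid methods. It is older and weaker than Bhatt's theorem, which shows that one particular algebra has this property; the proof in \cite{Z} relies on special features of that algebra. In equal characteristic, Taylor expansion replaces even this input (Remark~\ref{rem:taylor}).

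A few more lines give a stronger result.

\begin{theorem}\label{thm:s2}
Theorem~\ref{thm:main} remains true if $Y$ is only assumed to be regular and $X$ is only assumed to satisfy Serre's condition $(S_2)$.
\end{theorem}

The two local results \cite[Theorems 1.3 and 1.4]{Z} follow as well (Corollary~\ref{cor:local}).

Several ingredients have precedents. Zelich already splits $V$ over a normal cover and compares global sections along a big Cohen--Macaulay algebra \cite[\S3]{Z}, with the absolute integral closure in both roles. Hochster and Huneke applied big Cohen--Macaulay algebras to connectedness theorems \cite{HH92}, and linear functionals on such algebras appear in Hochster's solid closure \cite{Ho}. Playing idempotence against Krull's theorem is familiar from the direct summand theorem \cite[\S1.1]{An}. The use of factoriality at the end of the proof of Theorem~\ref{thm:local} is classical in the birational case; compare \cite[21.12.12]{EGA}. What we add is Lemma~\ref{lem:connected} and the observation that it replaces the whole cohomological argument.

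\section{Preliminaries}

We write $K(-)$ for the fraction field of a domain or the function field of an integral scheme. For an $A$-scheme $V$ and an $A$-algebra $R$, we put $V_R=V\times_{\Spec A}\Spec R$. If $V$ is Noetherian and $R$ is flat over $A$, then flat base change gives
\begin{equation}\label{eq:bc}
H^0(\cO_{V_R})=H^0(\cO_V)\otimes_AR.
\end{equation}
In this section and the next, $(A,\fm,k)$ is a complete regular local ring with $k$ separably closed, $x_1,\dots,x_d$ is a regular system of parameters, and $K=K(A)$.

\begin{definition}
An $A$-algebra $R$ is \emph{admissible} if it is flat, $R/\fm R$ is a (nonzero) local ring, and $R$ embeds as an $A$-module in a product of copies of $A$.
\end{definition}

\begin{lemma}\label{lem:admissible}
Let $R_0$ be an $A$-algebra such that $\fm R_0\neq R_0$ and $x_1,\dots,x_d$ is a regular sequence in $R_0$. Then some $R_0$-algebra $R$ is admissible over $A$.
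\end{lemma}

\begin{proof}
After localizing at a prime containing $\fm R_0$, we may assume that $R_0$ is local. Let $R$ be its $\fm$-adic completion. Then $R/\fm R=R_0/\fm R_0$ is local.

Lift a $k$-basis of $R_0/\fm R_0$ to obtain a map $F=A^{\oplus J}\to R_0$. Since the sequence is regular, the $\fm$-adic associated graded ring of $R_0$ is $(R_0/\fm R_0)[X_1,\dots,X_d]$ \cite[Theorem 16.2]{Mat}. So $F\to R_0$ is an isomorphism on associated graded modules, and hence on completions. Thus $R\cong\widehat F\subset A^J$. Finally, the completion of a free module over a Noetherian ring is flat \cite[0AGW]{sp}.
\end{proof}

\begin{lemma}\label{lem:connected}
Let $R$ be admissible, and let $M$ be a domain containing $A$ with $\fm M\neq M$. Then $M\otimes_AR$ has no idempotents other than $0$ and $1$.
\end{lemma}

\begin{proof}
Let $e$ be an idempotent of $T=M\otimes_AR$. By flatness, $T$ is the union of the subrings $M'\otimes_AR$, where $M'\subset M$ is a finitely generated $A$-subalgebra. Each $M'$ satisfies $\fm M'\neq M'$, so we may assume that $M$ is finitely generated over $A$.

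Choose a maximal ideal $\fn\supset\fm M$ of $M$. The field $M/\fn$ is finite over $k$, hence purely inseparable over $k$. Therefore
\[
T/\fn T=(M/\fn)\otimes_k(R/\fm R)
\]
is local. Replacing $e$ by $1-e$ if necessary, we have $e\in\fn T$. Then $e=e^n\in\fn^nT$ for all $n\geq1$. For every $A$-linear map $\lambda\colon R\to A$, the map $1\otimes\lambda\colon T\to M$ is $M$-linear, so
\[
(1\otimes\lambda)(e)\in\bigcap_n\fn^n=0
\]
by Krull's intersection theorem in the Noetherian domain $M$.

By flatness, $T\subset K(M)\otimes_AR$. In the larger ring we can write $e=\sum u_i\otimes r_i$, with $r_i\in R$ and with the $u_i\in K(M)$ linearly independent over $K$. Then $\sum\lambda(r_i)u_i=0$, so $\lambda(r_i)=0$ for all $i$ and all $\lambda$. As $R$ embeds in a product of copies of $A$, every $r_i$ is zero. Hence $e=0$.
\end{proof}

\section{The local theorem}

The following result is due to Hochster and Huneke in equal characteristic \cite{HH92,HH95} and to Andr\'e in mixed characteristic \cite[Th\'eor\`eme 0.7.1]{An}.

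\begin{theorem}[Existence of big Cohen--Macaulay algebras]\label{thm:bcm}
For every complete Noetherian local domain $(C,\fm_C)$ there is a $C$-algebra $R_0$, with $\fm_CR_0\neq R_0$, in which every system of parameters of $C$ is a regular sequence.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The scheme $V$ is Noetherian, regular and connected, hence integral. Its generic fibre is $\Spec L$, where $L=K(V)$ is finite and separable over $K$, and we have $A\subset M\subset L$.

Let $C$ be the integral closure of $A$ in $L$. It is finite over $A$, so it is a complete local domain with system of parameters $x_1,\dots,x_d$. By Theorem~\ref{thm:bcm} and Lemma~\ref{lem:admissible}, there is a $C$-algebra $R$ that is admissible over $A$. By \eqref{eq:bc} and Lemma~\ref{lem:connected}, the scheme $V_R$ is connected.

We claim that $L=K$. The scheme $V_C$ is \'etale over $C$. So it is normal, and its generic fibre $\Spec(L\otimes_KL)$ is dense. Since $R$ is nonzero and flat over $A$, the ring $R\otimes_AK$ is a nonzero algebra over the field $C\otimes_AK=L$. The image of $V_R\to V_C$ therefore contains the generic fibre, and so $V_C$ is connected. Being normal and Noetherian, $V_C$ is integral. Thus $L\otimes_KL$ is a field. The multiplication map $L\otimes_KL\to L$ is then injective, which proves the claim.

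Now write an element of $M\subset K$ as $a/b$, with $a$ and $b$ coprime in the factorial ring $A$. Multiplication by $a$ is injective on $A/bA$, hence on $\cO_V/b\cO_V$ by flatness. It is also zero on this sheaf, because $a\in bM$. So $\cO_V/b\cO_V=0$, that is, $b$ is a unit of $M$. As $\fm M\neq M$, we get $b\notin\fm$, and $a/b\in A$.
\end{proof}

\begin{remark}\label{rem:taylor}
If $A$ contains a field, Theorem~\ref{thm:bcm} can be avoided by a variant of the use of differential operators in \cite{dJ}. Write $A=k[[x_1,\dots,x_d]]$, let $t=(t_1,\dots,t_d)$ be new variables, and define $\theta\colon A\to A[[t]]$ by $h(x)\mapsto h(x+t)$. Regard the nilpotent thickening $V_{A[t]/(t)^n}$ of $V$ as an $A$-scheme through $\theta$. Since $V$ is \'etale, its identity extends uniquely to an $A$-morphism $V_{A[t]/(t)^n}\to V$. Taking global sections and the limit over $n$ extends $\theta$ to a ring map $M\to M[[t]]$.

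Let $\kappa$ be the residue field of a maximal ideal of $M$ containing $\fm M$. We have $C\subset M$ because $V$ is normal, and the composite $C\to M[[t]]\to\kappa[[t]]$ sends $x_i$ to $t_i$. So Lemma~\ref{lem:admissible} applies to the $C$-algebra $R_0=\kappa[[t]]$.
\end{remark}

\section{Affineness of the maximal \'etale locus}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertion is local on $X$. So we may take $X=\Spec B$ and $Y=\Spec A$, and we must show that $V$ is affine. Put $M=H^0(\cO_V)$ and let $g\colon\Spec M\to X$ be the natural map. If $b\in B$ and $D(b)\subset V$, then $M_b=B_b$. Hence $g^{-1}(V)\to V$ is an isomorphism, and it suffices to prove that $g(\fq)\in V$ for every prime $\fq$ of $M$.

Let $\fp\subset A$ be the prime under $\fq$, and let $A'$ be the completion of a strict henselization of $A_\fp$. The formation of $V$ commutes with the flat base change $A\to A'$ \cite[17.7]{EGA}, and so does that of $M$, by \eqref{eq:bc}. The prime $\fq$ lifts to a prime of $M\otimes_AA'$ over the maximal ideal of $A'$. Since $A$ is excellent, $A\to A'$ is a regular homomorphism \cite[07QR]{sp}, so $B\otimes_AA'$ is normal. We may therefore assume that $(A,\fm)$ is complete regular local with separably closed residue field, and that $\fq\supset\fm M$.

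Replace $X$ by its connected component containing $g(\fq)$, and $M$ by the corresponding factor. Now $B$ is a domain and $\fm M\neq M$. In particular $V$ is nonempty and connected, and $B\to M$ is injective. By Theorem~\ref{thm:local}, the composite $A\to B\to M$ is bijective. So $B=A$, and $g(\fq)\in X=V$.
\end{proof}

This completes the proof of the main theorem. We finish with the two supplements announced in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:s2}]
Make the same base change $A\to A'$. Its fibres are Cohen--Macaulay, since it is flat and $A'$ is regular. The fibres of $B\to B\otimes_AA'$ arise from these by finitely generated field extensions, so they are Cohen--Macaulay too. Hence $B\otimes_AA'$ satisfies $(S_2)$ \cite[6.4.2, 6.7.1]{EGA}. We may again assume that $A=A'$ and $\fq\supset\fm M$.

The ring $M$ is the product of the rings $H^0(\cO_U)$ over the connected components $U$ of $V$. Choose the component $U$ with $\fq\in\Spec H^0(\cO_U)$. Theorem~\ref{thm:local} gives $H^0(\cO_U)=A$. Thus $g$ restricts to a section $s\colon Y\to X$, which is a closed immersion whose image contains $U$ and $g(\fq)$.

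The closed set $Z=s(Y)\setminus U$ contains no prime divisor of $s(Y)\cong\Spec A$, since the inverse of an equation of that divisor would lie in $H^0(\cO_U)=A$. So for $z\in Z$ the ring $\cO_{X,z}$ has dimension at least $2$, and hence depth at least $2$. As $X\setminus Z$ is the disjoint union of the open sets $U$ and $X\setminus s(Y)$, we obtain
\[
B=H^0(\cO_{X\setminus Z})=A\times H^0(\cO_{X\setminus s(Y)}).
\]
Therefore $s$ is an open immersion, and $g(\fq)\in s(Y)\subset V$.
\end{proof}

\begin{corollary}\label{cor:local}
Let $(A,\fm,k)$ be a regular local ring of dimension $d$, let $V$ be a quasi-compact separated \'etale $A$-scheme, and put $M=H^0(\cO_V)$.
\begin{enumerate}
\item[(i)] The $A$-algebra $M$ is \'etale. In particular, $M\otimes^{\mathbf L}_Ak$ is discrete.
\item[(ii)] If $H^i(\cO_V)$ is supported on $\{\fm\}$ for all $i\geq1$, and $H^{d-1}(\cO_V)=0$, then $V$ is affine.
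\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $V$ is connected.

(i): The integral closure $C$ of $A$ in the separable extension $K(V)$ is finite over $A$. By Zariski's main theorem, $V$ is open in $\Spec C$. It lies in the maximal \'etale locus $W$ of $\Spec C$, which is regular, and is affine by Theorem~\ref{thm:s2}. The codimension one components of $W\setminus V$ form a Cartier divisor $D$, so $W\setminus D$ is affine. The complement of $V$ in $W\setminus D$ has codimension at least $2$. Hence $\Spec M=W\setminus D$, which is \'etale over $A$.

(ii): We argue as in \cite[Lemma 2.2(i)]{Z}. Suppose that $\Spec M\setminus V$ has a generic point $\fq$, of height $c\geq2$. Then
\[
H^{c-1}(\cO_V)_\fq\cong H^c_{\fq M_\fq}(M_\fq)\neq0.
\]
The support condition forces $\fq$ to lie over $\fm$. Then $c=d$ by (i), contradicting $H^{d-1}(\cO_V)=0$. So $V=\Spec M$.
\end{proof}

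\end{document}
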